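\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{The left-curtain martingale coupling\\ in higher dimensions and without moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hobson and Norgilas~\cite{HN19} showed that two integrable laws in convex order on the line are joined by a martingale which moves from the quantile $G(u)$ to one of two points, chosen in a left-monotone way. We find the exact range of this theorem in $\R^d$, with the two points replaced by the vertices of a simplex. A parametrisation $G$ of the initial law admits such a representation for every target law if and only if it maps no set of positive measure injectively into a \emph{transversal}, a kind of small set defined by convex functions. Every initial law has such a parametrisation, and on the line all parametrisations qualify. When the condition fails, there is a target for which even countably many points do not suffice.

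As an application we characterise the initial laws for which no auxiliary randomisation is needed. We also remove the integrability assumption on the line, where we identify all pairs of probability measures which have a left-curtain coupling.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be integrable probability measures on $\R^d$. A martingale coupling of $\mu$ and $\nu$ is the law of a pair $X\sim\mu$, $Y\sim\nu$ with $\E[Y|X]=X$. Strassen~\cite{St} proved that one exists exactly when $\mu$ precedes $\nu$ in convex order. Martingale optimal transport is the study of optimisation over these couplings, each of which is a model for $d$ asset prices at two dates. Unless $\mu=\nu$ the mass at $x$ must be split, and the most economical way to split it is between the vertices of a simplex.

For $d=1$ this is well understood. Beiglb\"ock and Juillet~\cite{BJ16} introduced the left-curtain coupling and showed that it lives on two graphs if $\mu$ has no atoms; see also Henry-Labord\`ere and Touzi~\cite{HT}. Hobson and Norgilas~\cite[Theorem 1]{HN19} treated arbitrary $\mu$. They write $X=G(U)$, with $G$ the quantile function and $U$ uniform, and find $R\le G\le S$ such that $Y\in\{R(U),S(U)\}$ and
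\begin{equation}\label{eq:HN}
S\text{ is increasing},\qquad R(w)\notin(R(u),S(u))\quad\text{for }u<w.
\end{equation}
The shadow couplings of Beiglb\"ock and Juillet~\cite{BJ21} allow any joint law of $(U,X)$. A direct construction of $R$ and $S$ was given in~\cite{HN22}, using the convex hull formula of~\cite{BHN}. There are versions for many dates~\cite{NST,BHJ} and for supermartingales~\cite{NS,BDN}, and stability is proved in~\cite{JP}. All of these results concern integrable laws on the line.

Less is known for $d\ge2$. For the distance cost, absolutely continuous $\mu$ and discrete $\nu$, Ghoussoub, Kim and Lim~\cite{GKL} showed that optimal conditional laws sit on the vertices of simplices. De March~\cite{DM} showed that this fails for general $\nu$. A further difficulty is that a pair of marginals may split into uncountably many irreducible components (De March and Touzi~\cite{DMT}, Ob\l\'oj and Siorpaes~\cite{OS}). Conditionally on a component, an atomless law can acquire atoms.

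Our aim is to determine exactly when the theorem of Hobson and Norgilas holds in $\R^d$. We ask that $G(u)$ be sent to the vertices of a simplex, and that later mass never land in this simplex except at its vertices. Theorem~\ref{thm:main} gives a necessary and sufficient condition on $G$ for this to be possible for every $\nu$. It places no regularity assumption on either marginal, and every $\mu$ has a parametrisation which satisfies it. The theorem also identifies what plays the part of atoms in $\R^d$: it is the mass which $\mu$ gives to certain Lebesgue null sets, called transversals below. Corollary~\ref{cor:graphs} shows that randomisation is needed on this mass and nowhere else. This is a martingale counterpart of Gigli's description~\cite{Gi} of the initial laws for which Brenier's theorem holds.

A second question is suggested by~\cite[Section 3.3]{HN19}, where it is observed that monotone functions $R$ and $S$ may produce a law which is not integrable. Theorem~\ref{thm:moments} identifies all the pairs of laws on the line which arise from \eqref{eq:HN}, and shows that they determine the coupling. The two extensions are separate: we do not treat non-integrable laws when $d\ge2$.

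Several ideas are borrowed. Rewards of the form $a(u)\psi(y)$ and improvement by exchange of mass come from~\cite{BJ16,BJ21}. Sequences of convex functions are used to confine martingales in~\cite{DMT,OS}. The sets $M(x)$ below are a version of Macbeath regions~\cite{Mac}, and the covering argument in the appendix follows Ewald, Larman and Rogers~\cite{ELR}. The proof of Theorem~\ref{thm:moments} adapts the convex hull method of~\cite{BHN,HN22}.

\section{Preliminaries and set-up}

Until Section~\ref{sec:moments} all probability measures on $\R^d$ are integrable. We write $\le_{cx}$ for convex order and $|E|$ for the Lebesgue measure of a set $E$. A \emph{parametrisation} of $\mu$ is a Borel map $G:(0,1)\to\R^d$ which carries Lebesgue measure to $\mu$. Let $\Pi_M(G,\nu)$ be the set of measures $\pi(du,dy)=du\,\pi_u(dy)$ such that the probability measure $\pi_u$ has mean $G(u)$ for almost every $u$, and $\int_0^1\pi_u\,du=\nu$.

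On the weakly compact set of couplings of Lebesgue measure and $\nu$, the map
\begin{equation}\label{eq:cont}
\pi\mapsto\int a(u)\phi(y)\,d\pi
\end{equation}
is continuous whenever $a$ is bounded and Borel and $\phi$ is continuous with linear growth. (Truncate $\phi$, approximate $a$ in $L^1$, and use that the marginals are fixed.) Hence $\Pi_M(G,\nu)$ is compact and convex. By Strassen's theorem it is non-empty if $\mu\le_{cx}\nu$.

A probability measure is \emph{simplicial} if its support is affinely independent. An affinely independent set has at most $d+1$ points, and carries at most one probability measure with a given mean.

\begin{defn}\label{def:lc}
We call $\pi\in\Pi_M(G,\nu)$ a \emph{left-curtain coupling} if there is a set $\Omega\subseteq(0,1)$ of full measure such that $\pi_u$ is simplicial for $u\in\Omega$, and the supports $\Gamma(u)$ satisfy
\begin{equation}\label{eq:mon}
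\Gamma(w)\cap\conv\Gamma(u)\subseteq\Gamma(u)\qquad\text{for }u<w\text{ in }\Omega.
\end{equation}
\end{defn}

Listing the atoms in lexicographic order, with repetitions if necessary, we can write $\Gamma(u)=\{T_0(u),\dots,T_d(u)\}$ for Borel functions $T_i$. Suppose $d=1$ and $G$ is the quantile function, and put $R=\min\Gamma$, $S=\max\Gamma$. Then \eqref{eq:mon} says that $R(w)$ and $S(w)$ avoid $(R(u),S(u))$. Since $S(w)\ge G(w)\ge G(u)$, this is equivalent to \eqref{eq:HN} on $\Omega$.\footnote{A null set has to be discarded if $R$ is real-valued and $G$ is left-continuous. For $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\nu(dy)=\frac12e^{-|y|}dy$, the intervals $(R(u),S(u))$ exhaust $(-\infty,0)$ as $u\uparrow\frac12$, which leaves no value for $R(\frac12)$.}

Next we define the exceptional sets. For a function $f$ put
\[
Df(x,p)=f(x+p)+f(x-p)-2f(x).
\]
Given a sequence $(f_k)_{k\ge1}$ of convex functions on $\R^d$, each of them Lipschitz, let
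\[
M(x)=\Big\{p\in\R^d:\ |p|\le1,\ \sum_kDf_k(x,p)\le1\Big\}.
\]
This set is compact, convex and symmetric about $0$. The graph of $M$ is closed, so by the measurable selection theorem there is a sequence of Borel functions whose values at $x$ form a dense subset of $M(x)$.

\begin{defn}
A Borel set $N\subseteq\R^d$ is a \emph{transversal} if $(f_k)$ can be chosen so that
\[
M(x)\ne\{0\}\quad\text{and}\quad N\cap(x+M(x))=\{x\}\qquad\text{for every }x\in N.
\]
\end{defn}

Points are transversals (take $f_k=0$), and so are Borel subsets of transversals. On the line a transversal is discrete, and hence countable. For $d\ge2$ the graph of any Borel function $\R^{d-1}\to\R$ is a transversal: take every $f_k$ equal to $(1+y_1^2+\dots+y_{d-1}^2)^{1/2}$. The proofs of the next two lemmas are in the appendix.

\begin{lem}\label{lem:mac}
(a) If $y-x\in\frac18M(x)$ then $\frac14M(x)\subseteq M(y)\subseteq4M(x)$.

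(b) If $x+\frac1{17}M(x)$ meets $x'+\frac1{17}M(x')$ then $x'-x\in M(x)$.
\end{lem}

\begin{lem}\label{lem:null}
Every transversal has Lebesgue measure zero.
\end{lem}

For the faces of a single convex function, a result in the spirit of Lemma~\ref{lem:null} is due to Caravenna and Daneri~\cite{CD}.

Finally we need a test for simplicial measures. Put $\psi_0(y)=\sqrt{1+|y|^2}$, and let $(\phi_j)_{j\ge1}\subseteq C_c^2(\R^d)$ be uniformly dense in $C_0(\R^d)$. Choose $\epsilon_j>0$ so small that $\psi_j=\psi_0+\epsilon_j\phi_j$ is convex and $0\le\psi_j\le2\psi_0$. For $j\ge0$ define
\[
V_j(\rho)=\min_{\ell\text{ affine}}\int\frac{(\psi_j-\ell)^2}{\psi_0}\,d\rho,\qquad W_j(\pi)=\int_0^1V_j(\pi_u)\,du.
\]
The minimum is a finite-dimensional least squares problem. It is attained, and the solution of the normal equations with least norm is a Borel function of $\rho$.

\begin{lem}\label{lem:test}
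If $V_j(\rho)=0$ for all $j$ then $\rho$ is simplicial. Each $W_j$ is upper semicontinuous on $\Pi_M(G,\nu)$.
\end{lem}

\begin{proof}
If every $V_j(\rho)$ vanishes then every $\phi_j$ agrees $\rho$-almost everywhere with an affine function. The affine functions therefore form a dense, finite-dimensional subspace of $L^1(\rho)$, which must be the whole space. Thus the support of $\rho$ is finite and every function on it is affine. This is affine independence.

Next, $W_j(\pi)$ is the infimum of $\int(\psi_j(y)-\ell_u(y))^2\psi_0(y)^{-1}d\pi$ over Borel families $(\ell_u)$ of affine functions with bounded coefficients. To see this, take the minimisers, replace them by $0$ where their coefficients exceed $n$, and use dominated convergence. Each such integral is a finite sum of terms \eqref{eq:cont}, and so is continuous in $\pi$.
\end{proof}

\section{The left-curtain coupling in $\R^d$}

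This section is devoted to the following result.

\begin{thm}\label{thm:main}
Let $G$ be a parametrisation of an integrable probability measure $\mu$ on $\R^d$. The following are equivalent.
\begin{enumerate}
\item[(i)] No Borel set of positive measure is mapped by $G$ injectively into a transversal.
\item[(ii)] For every $\nu\ge_{cx}\mu$, the set $\Pi_M(G,\nu)$ contains a left-curtain coupling.
\item[(iii)] For every $\nu\ge_{cx}\mu$ there is $\pi\in\Pi_M(G,\nu)$ such that $\pi_u$ has an atom for almost every $u$.
\end{enumerate}
The coupling $\pi$ in (ii) can be chosen so that no other $\tilde\pi\in\Pi_M(G,\nu)$ satisfies
\begin{equation}\label{eq:min}
\int_0^s\tilde\pi_u\,du\ \le_{cx}\ \int_0^s\pi_u\,du\qquad\text{for all }s\in(0,1).
\end{equation}
Every $\mu$ has a parametrisation which satisfies (i). If $d=1$, or if $\mu$ has no singular continuous part, then all parametrisations do.
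\end{thm}

Taking $d=1$ and $G$ the quantile function, we recover~\cite[Theorem 1]{HN19}.

\begin{rem}
The number $d+1$ cannot be reduced: let $\nu$ be simplicial with $d+1$ atoms and let $\mu$ be the point mass at its mean. Nor can uniqueness be added when $d\ge2$. If $\mu=\delta_0$ and $\nu$ is uniform on the vertices of a regular hexagon centred at $0$, then both the two inscribed equilateral triangles and the three diameters give left-curtain couplings.
\end{rem}

The proof has three steps. First we show that under (i) different values of $u$ can always trade mass. Second we use this to find a reward whose maximiser is a left-curtain coupling. Third, when (i) fails, we construct a target law which violates (iii).

\subsection{Exchanging mass along segments}

\begin{lem}\label{lem:flex}
Assume (i). Let $E\subseteq(0,1)$ be a Borel set with $|E|>0$, and let $v:E\to\R^d$ be Borel with $0<|v|\le1$. Then there are a compact set $K\subseteq E$ with $|K|>0$, random variables $U$ and $U'$, each uniform on $K$, and a fair sign $\tau$ independent of $U'$, such that $\Prob(U\ne U')>0$ and
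\begin{equation}\label{eq:exch}
\E[G(U')+\tau v(U')\,|\,U]=G(U).
\end{equation}
\end{lem}

\begin{proof}
By Lusin's theorem, choose $K$ so that $G$ and $v$ are continuous on it. Let $\Theta$ be the compact convex set of couplings of the uniform laws on $K$ and on $K\times\{-1,1\}$. Condition \eqref{eq:exch} holds when $U=U'$. Suppose that it holds for no other element of $\Theta$. Then
\[
\max_{\theta\in\Theta}\ \inf_{H\in C(K;\R^d)}\int\big\{|u-u'|+H(u)\cdot(G(u')+\tau v(u')-G(u))\big\}\,d\theta=0.
\]
The integral is affine in each of $\theta$ and $H$ and continuous in $\theta$, so the minimax theorem allows us to interchange the maximum and the infimum. Now apply Kantorovich duality for a continuous cost on a compact space. For each $k\ge1$ we obtain continuous functions $H_k,\varphi_k,\chi_k$ with the following properties. First, with $\ell_{k,u}(y)=\varphi_k(u)+H_k(u)\cdot(y-G(u))$,
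\begin{equation}\label{eq:dual}
\ell_{k,u}(G(u')+\tau v(u'))+|u-u'|\le\chi_k(u',\tau)\qquad(u,u'\in K,\ \tau=\pm1).
\end{equation}
Second, $e_k=\frac12(\chi_k(\cdot,1)+\chi_k(\cdot,-1))-\varphi_k$ has mean at most $2^{-k-2}$ on $K$.

Averaging \eqref{eq:dual} over $\tau$ gives
\begin{equation}\label{eq:avg}
\ell_{k,u}(G(u'))+|u-u'|\le\varphi_k(u')+e_k(u').
\end{equation}
In particular $e_k\ge0$. The function $f_k=\max_{u\in K}\ell_{k,u}$ is convex and Lipschitz, and \eqref{eq:dual} and \eqref{eq:avg} show that on $K$
\begin{equation}\label{eq:fk}
\varphi_k\le f_k\circ G\le\varphi_k+e_k,\qquad Df_k(G(u),v(u))\le2e_k(u).
\end{equation}
The compact set $K'=\{u\in K:\sum_ke_k(u)\le\frac12\}$ has $|K'|\ge|K|/2$. Define $M$ from $(f_k)$. By \eqref{eq:fk}, $0\ne v(u)\in M(G(u))$ for $u\in K'$.

Suppose $u,u'\in K'$ and $p=G(u')-G(u)$ belongs to $M(G(u))$. Since $f_k-\ell_{k,u}\ge0$, \eqref{eq:avg} and \eqref{eq:fk} give
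\[
Df_k(G(u),p)\ge(f_k-\ell_{k,u})(G(u'))-2(f_k-\ell_{k,u})(G(u))\ge|u-u'|-e_k(u')-2e_k(u).
\]
Summing over $k$ forces $u=u'$. Hence $G$ is injective on $K'$ and the compact set $G(K')$ is a transversal. This contradicts (i).
\end{proof}

\begin{prop}\label{prop:affine}
Assume (i), and fix $j\ge0$ and an interval $J\subseteq(0,1)$. Suppose $\pi\in\Pi_M(G,\nu)$ maximises $\int u\psi_j(y)\,d\pi$ among the elements of $\Pi_M(G,\nu)$ which agree with $\pi$ outside $J\times\R^d$. Then $V_j(\pi_u)=0$ for almost every $u\in J$.
\end{prop}

\begin{proof}
Let $\ell_u$ attain $V_j(\pi_u)$ and put $h_u=(\psi_j-\ell_u)/\psi_0$. This is a bounded function of $y$, and the normal equations give
\[
\int h_u\,d\pi_u=0,\qquad\int yh_u\,d\pi_u=0,\qquad\int\psi_jh_u\,d\pi_u=V_j(\pi_u).
\]
Suppose the conclusion fails. Where $V_j(\pi_u)>0$ the measure $\pi_u$ is not a point mass. Hence there are a coordinate $i$, a constant $C\ge1$ and a Borel set $E\subseteq J$ with $|E|>0$ on which
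\[
V_j(\pi_u)\ge1/C,\qquad\sup_y|h_u(y)|\le C,\qquad\int\psi_0\,d\pi_u\le C,\qquad q(u):=\pi_u(y_i>G_i(u))>0.
\]
Put $\beta=1/(6C^2)$. Shrinking $E$, we may assume that $|\int\psi_j\,d\pi_u-t|\le\beta$ on $E$ for some constant $t$. Define
\[
g_u(y)=\frac{\beta}{2C}\big(I_{\{y_i>G_i(u)\}}-q(u)\big),\qquad v(u)=\int yg_u\,d\pi_u.
\]
Then $\int g_u\,d\pi_u=0$, $|\int\psi_jg_u\,d\pi_u|\le\beta$, $|v|\le1$ and $v_i>0$.

Take $K,U,U',\tau$ from Lemma~\ref{lem:flex} and let $\xi=\operatorname{sign}(U-U')$. Given $(U,U',\tau)$, let $Y$ have the law
\[
\Big(1+\tau g_{U'}+\frac{\xi}{2C}h_{U'}\Big)\pi_{U'}.
\]
This is a probability measure, bounded by $2\pi_{U'}$, with mean $G(U')+\tau v(U')$. Thus $\E[Y|U']=G(U')$ and, by \eqref{eq:exch}, $\E[Y|U]=G(U)$. Since $\frac{|K|}2\sL(U',Y)\le\pi$, the measure
\[
\tilde\pi=\pi+\tfrac{|K|}2\big(\sL(U,Y)-\sL(U',Y)\big)
\]
belongs to $\Pi_M(G,\nu)$. It agrees with $\pi$ outside $J\times\R^d$.

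The conditional mean of $\psi_j(Y)$ is within $2\beta$ of $t+\xi V_j(\pi_{U'})/(2C)$, and $V_j(\pi_{U'})/(2C)\ge3\beta$. As $\E[U-U']=0$, it follows that
\[
\E[(U-U')\psi_j(Y)]\ge\beta\,\E|U-U'|>0.
\]
So $\tilde\pi$ does strictly better than $\pi$, a contradiction.
\end{proof}

\subsection{Construction of the coupling}\label{ssec:constr}

Assume (i) and fix $\nu\ge_{cx}\mu$. Proposition~\ref{prop:affine} deals with one $\psi_j$ at a time. We use Baire's theorem to deal with all of them at once, keeping the reward monotone in $u$.

Let $\sA$ be the set of sequences $a=(a_l)_{l\ge0}$ of non-decreasing functions $(0,1)\to[0,1]$. It is complete for the metric $\sum_l2^{-l}\|a_l-a_l'\|_\infty$. Put
\[
c^a(u,y)=\sum_{l\ge0}2^{-l}a_l(u)\psi_l(y).
\]
By \eqref{eq:cont} and the bound $0\le\psi_l\le2\psi_0$, the integral $\int c^a\,d\pi$ is jointly continuous on $\sA\times\Pi_M(G,\nu)$. Call $\pi$ \emph{$a$-optimal} if it maximises this integral. Such a $\pi$ exists by compactness.

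\begin{lem}\label{lem:baire}
There is $a\in\sA$ such that $a_0$ is strictly increasing, the $a$-optimal coupling $\pi$ is unique, and $\pi_u$ is simplicial for almost every $u$.
\end{lem}

\begin{proof}
Let $O_{j,n}$ be the set of $a$ such that $W_j(\pi)<1/n$ for every $a$-optimal $\pi$. This set is open. Indeed, if $a^m\to a$ and $\pi^m$ is $a^m$-optimal with $W_j(\pi^m)\ge1/n$, then any limit point $\pi$ is $a$-optimal, and $W_j(\pi)\ge1/n$ by Lemma~\ref{lem:test}.

It is also dense. Any element of $\sA$ can be approximated by one with finitely many non-zero entries, each taking finitely many values in $[0,1-\eta]$, where $\eta>0$ is small. Add the function $\eta u$ to the $j$th entry and call the result $a$. Then $(0,1)$ is a finite union of intervals $J$ on each of which $c^a(u,y)-2^{-j}\eta u\psi_j(y)$ depends on $y$ alone. Couplings which agree outside $J\times\R^d$ have the same measure $\int_J\pi_u\,du$. Hence an $a$-optimal $\pi$ satisfies the hypothesis of Proposition~\ref{prop:affine} on every $J$, and $W_j(\pi)=0$.

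For rational $r<s$ in $(0,1)$, the set $\{a:a_0(r)<a_0(s)\}$ is open and dense as well. Choose $a$ in all of these countably many sets. By Lemma~\ref{lem:test}, every $a$-optimal coupling has simplicial conditional laws. If $\pi$ and $\tilde\pi$ are $a$-optimal then so is their average. For almost every $u$, the measures $\pi_u$ and $\tilde\pi_u$ are therefore carried by one affinely independent set. They have the same mean, so they coincide.
\end{proof}

We shall use the following consequence of Kellerer's duality theorem~\cite{Ke}; see~\cite[Proposition 2.1]{BGMS}. If a Borel set $B\subseteq(0,1)^2$ is null for every coupling of Lebesgue measure with itself, then $B$ is disjoint from $\Omega\times\Omega$ for some $\Omega$ of full measure.

\begin{prop}\label{prop:mon}
The coupling $\pi$ of Lemma~\ref{lem:baire} is a left-curtain coupling, and no other $\tilde\pi\in\Pi_M(G,\nu)$ satisfies \eqref{eq:min}.
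\end{prop}

\begin{proof}
Restrict to a Borel set of full measure on which $\pi_u$ is simplicial. Let $B$ be the Borel set of pairs $u<w$ for which some $T_i(w)$ lies in $\conv\Gamma(u)\setminus\Gamma(u)$. On $B$, let $y=y(u,w)$ be the first such point, and let $\rho=\rho_{u,w}$ be the probability measure on $\Gamma(u)$ with mean $y$. Then $\rho\ne\delta_y$.

Suppose a coupling of Lebesgue measure with itself charges $B$. For some $\epsilon>0$ it has a non-zero restriction $\theta$ to the part of $B$ where all atoms of $\pi_u$ and $\pi_w$ have mass at least $\epsilon$. Set
\[
\tilde\pi=\pi+\frac\epsilon2\int(\delta_w-\delta_u)\otimes(\rho-\delta_y)\,\theta(du,dw).
\]
This measure is non-negative, because $\epsilon\rho\le\pi_u$ and $\epsilon\delta_y\le\pi_w$. It has the same marginals and conditional means as $\pi$. For $u<w$ the function $c^a(w,\cdot)-c^a(u,\cdot)$ is strictly convex, so $\int c^a\,d\tilde\pi>\int c^a\,d\pi$. This is impossible, and Kellerer's theorem gives \eqref{eq:mon}.

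If $\tilde\pi$ satisfies \eqref{eq:min}, then $\int I_{\{u>s\}}\psi_l\,d\tilde\pi\ge\int I_{\{u>s\}}\psi_l\,d\pi$ for all $s\in[0,1]$ and all $l$. Each $a_l$ is almost everywhere equal to a mixture of these indicators. Hence $\tilde\pi$ is $a$-optimal, and $\tilde\pi=\pi$.
\end{proof}

\subsection{The case where $G$ maps injectively into a transversal}

In the next result $U$ need not be uniform. This will allow us to take $U=X$ later.

\begin{prop}\label{prop:converse}
Let $N$ be a transversal. For every $\mu$ there is $\nu\ge_{cx}\mu$ with the following property. Let $U$ be a random vector and $G$ a Borel map with $X=G(U)\sim\mu$, and let $Y\sim\nu$ satisfy $\E[Y|U]=X$. If $G$ maps a Borel set $E$ injectively into $N$, then the conditional law $\pi_u$ of $Y$ given $U=u$ is atomless for $\sL(U)$-almost every $u\in E$.
\end{prop}

\begin{proof}
Take $(f_k)$ and $M$ as in the definition of $N$. Let $L(x)$ be the linear span of $M(x)$ and let $A(x)=x+L(x)$. Choose Borel functions $p_1(x),\dots,p_d(x)\in M(x)$ which span $L(x)$. In particular, $A$ is a Borel map into the space of affine subspaces.

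Let $Q_x$ be the law of $x+\frac1{8d}\sum_i\zeta_ip_i(x)$, where the $\zeta_i$ are independent and uniform on $[-1,1]$. It is symmetric about $x$, is carried by $x+\frac18M(x)$, and charges no proper affine subspace of $A(x)$. Define $\nu=\int Q_x\,\mu(dx)$, so that $\mu\le_{cx}\nu$.

By Lemma~\ref{lem:mac}(a), $A(y)=A(x)$ for $Q_x$-almost every $y$. Therefore $A(X)$ and $A(Y)$ have the same law. Moreover, the conditional law of $Y$ given $A(Y)=\alpha$ is a mixture of measures $Q_x$ with $A(x)=\alpha$, and is atomless if $\dim\alpha\ge1$.

We claim that $A(X)=A(Y)$ almost surely. Given $(U,Y)$, let $Y'$ have law $Q_Y$, and let $\rho_u$ be the conditional law of $Y'$ given $U=u$. Since $\sum_k(\int f_k\,dQ_x-f_k(x))\le\frac12$ for every $x$, we have $\sum_k\E[f_k(Y')-f_k(X)]\le1$. For almost every $u$, the non-negative numbers
\[
\gamma_k=\int f_k\,d\rho_u-f_k(x),\qquad x=G(u),
\]
are thus summable. Let $g$ be Borel with $|g|\le1$ and $\int g\,d\rho_u=0$, and put $p=\int yg\,d\rho_u$. Jensen's inequality for $(1\pm g)\rho_u$ gives $Df_k(x,p)\le2\gamma_k$. A small multiple of $p$ therefore lies in $M(x)$, and $p\in L(x)$. As $g$ is arbitrary, every linear functional which vanishes on $L(x)$ is $\rho_u$-almost surely constant. Hence $Y'\in A(X)$ almost surely. Since $Q_Y$ charges no proper affine subspace of $A(Y)$, it follows that $A(Y)\subseteq A(X)$. The two dimensions have the same law, and the claim follows.

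Fix an affine subspace $\alpha$. If $x\in N$ and $A(x)=\alpha$, then $x+M(x)$ is a neighbourhood of $x$ in $\alpha$ which contains no other point of $N$. There are only countably many such $x$, and none if $\dim\alpha=0$. By injectivity the same is true of the points of $E_\alpha=\{u\in E:A(G(u))=\alpha\}$. The atoms of the measures $\pi_u$, $u\in E_\alpha$, therefore form a countable set, which $Y$ almost surely avoids conditionally on $A(X)=A(Y)=\alpha$. Integrating over $\alpha$ gives $\Prob(U\in E,\ \pi_U(\{Y\})>0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{ssec:constr} shows that (i) implies (ii), together with the statement about \eqref{eq:min}. Clearly (ii) implies (iii). By Proposition~\ref{prop:converse}, (iii) implies (i).

Let $\omega:(0,1)\to(0,1)$ delete every second binary digit; it is defined off a null set. It preserves Lebesgue measure, and by Fubini's theorem any Borel set on which it is injective is null. So if $G_0$ is any parametrisation of $\mu$, then $G_0\circ\omega$ is one which satisfies (i).

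Finally, suppose $G$ maps $E$ injectively into a transversal $N$. The image of Lebesgue measure on $E$ is atomless, carried by $N$, and bounded by $\mu$. It vanishes if $d=1$, since $N$ is countable. By Lemma~\ref{lem:null} it also vanishes if $\mu$ has no singular continuous part.
\end{proof}

\section{Couplings without randomisation}

Under a left-curtain coupling every payoff is, given $U$, an affine function of $Y$. It can therefore be replicated by trading between the two dates. As in the study of the American put in~\cite{HN19}, it matters whether the model needs information at the first date beyond the price $X$. On the line such information is needed only on the atoms of $\mu$. We can now give the answer in every dimension.

\subsection{General initial laws}

Let $N^*$ be a countable union of transversals whose $\mu$-measure is as large as possible. It is unique up to $\mu$-null sets, and for $d=1$ it is the set of atoms.

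\begin{cor}\label{cor:graphs}
(a) There is a parametrisation $G$ of $\mu$ such that, for every $\nu\ge_{cx}\mu$, some left-curtain coupling has $\Gamma(U)$ equal to a Borel function of $X=G(U)$ on $\{X\notin N^*\}$.

(b) If $B\subseteq N^*$ is Borel and $\mu(B)>0$, there is $\nu\ge_{cx}\mu$ such that every martingale coupling of $\mu$ and $\nu$ has atomless conditional laws on a subset of $B$ of positive measure.

In particular, every $\nu\ge_{cx}\mu$ can be reached by a martingale coupling concentrated on $d+1$ graphs if and only if $\mu$ vanishes on transversals. Otherwise, for some $\nu$, countably many graphs do not suffice.
\end{cor}

\begin{proof}
Put $m=\mu(N^*)$. On $(0,m)$ parametrise $\mu|_{N^*}$ through a rescaled copy of $\omega$. The rest of $\mu$ is atomless, so by the isomorphism theorem for measures it has a parametrisation on $(m,1)$ which is injective off a null set. The resulting $G$ satisfies (i), because $\mu(N\setminus N^*)=0$ for every transversal $N$. On $\{X\notin N^*\}$ the variable $U$ is a Borel function of $X$. This proves (a).

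For (b), choose a transversal $N\subseteq B$ with $\mu(N)>0$ and apply Proposition~\ref{prop:converse} with $U=X$.
\end{proof}

\subsection{Initial laws in the plane}

For $d=2$ the criterion has an elementary form. Call a Borel set $N$ \emph{threaded} if there is a Borel family of pairwise disjoint, non-degenerate segments, one centred at each point of $N$.

\begin{prop}
In $\R^2$ every transversal is threaded, and every threaded set is a countable union of transversals. A rotation-invariant law vanishes on transversals if and only if its radial part has no atoms.
\end{prop}

\begin{proof}
On a transversal choose a Borel $v(x)\in M(x)\setminus\{0\}$. The segments with endpoints $x\pm v(x)/17$ are disjoint by Lemma~\ref{lem:mac}(b).

A threaded set splits into countably many Borel pieces $N$ of the following form, possibly after interchanging the coordinates. There are $q\in\R$ and $h>0$ such that $|x_2-q|\le h/2$ on $N$, and the segment through $x$ crosses the whole strip $|y_2-q|\le h$ along a line $y_1=a(x)+b(x)(y_2-q)$. Disjointness gives
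\begin{equation}\label{eq:cross}
h|b(x)-b(x')|<|a(x)-a(x')|\qquad\text{for }x\ne x'.
\end{equation}
Choose a countable $N_0\subseteq N$ such that $a(N_0)$ is dense in $a(N)$ and contains each point of $a(N)$ which is isolated on one side. Let $(f_k)$ list each of the functions
\[
y\mapsto|y_1-a(z)-b(z)(y_2-q)|,\qquad z\in N_0,
\]
infinitely often. Within the strip these functions are affine along all the segments, so $M(x)\ne\{0\}$ on $N$. For distinct $x,x'\in N$ there is $z\in N_0$ such that either $z=x$ or $a(z)$ is strictly between $a(x)$ and $a(x')$. The corresponding function has $Df(x,x'-x)>0$, so $x'-x\notin M(x)$. Thus $N$ is a transversal.

For the last assertion, let $N$ be such a piece and let $C$ be a circle centred at the origin. The segments are disjoint and their lengths are bounded below, so only finitely many are tangent to $C$ at their centres. By \eqref{eq:cross}, the distance from $x'\in N$ to the line through $x$ is at most $2|a(x)-a(x')|$. At a non-tangent $x\in N\cap C$, the ratio $|a(x')-a(x)|/|x'-x|$ is therefore bounded away from zero as $x'\to x$ in $N\cap C$. Hence $N\cap C$ is a countable union of sets on which $a$ has a Lipschitz inverse. If $N\cap C$ has positive length, the Borel set $a(N\cap C)$ has positive measure. These sets are disjoint for different circles, so this happens for only countably many $C$. A rotation-invariant law with atomless radial part thus vanishes on $N$. Conversely, a circle is contained in two graphs, and the origin is a transversal.
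\end{proof}

In particular, there are singular laws which need no randomisation, as well as atomless laws which do. The description by segments is special to the plane. In $\R^3$ there are threaded sets of positive volume~\cite{AKP}, and by Lemma~\ref{lem:null} these are not countable unions of transversals.

\section{The case of marginals without a first moment}\label{sec:moments}

Now let $\mu$ and $\nu$ be arbitrary probability measures on $\R$, with distribution functions $F_\mu$ and $F_\nu$. Let $G$ be the left-continuous quantile function of $\mu$. Definition~\ref{def:lc} still makes sense: each $\pi_u$ is a law on $\{R(u),S(u)\}\subseteq\R$ with mean $G(u)$, \eqref{eq:HN} holds on $\Omega$, and $\int_0^1\pi_u\,du=\nu$. Put
\[
\Delta(k)=\int_0^k(F_\nu-F_\mu)(s)\,ds,\qquad C_\eta(k)=\int(y-k)^+\eta(dy),\qquad P_\eta(k)=\int(k-y)^+\eta(dy).
\]

\begin{thm}\label{thm:moments}
Two probability measures $\mu$ and $\nu$ on $\R$ have at most one left-curtain coupling. They have one if and only if
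\begin{equation}\label{eq:cond}
C_\mu\le C_\nu\qquad\text{and}\qquad\liminf_{k\to-\infty}\Delta(k)=\inf_{k\in\R}\Delta(k),
\end{equation}
where infinite values are allowed.
\end{thm}

For integrable laws the second condition reads $P_\mu\le P_\nu$, and \eqref{eq:cond} is convex order. For symmetric Cauchy laws, \eqref{eq:cond} holds exactly when the scale of $\nu$ is at least that of $\mu$.

\begin{proof}
For $u\in(0,1)$ define the finite function
\[
\sE_u(k)=\Delta(k)+\int_u^1(k-G(s))^+ds.
\]
It equals $\Delta$ on $(-\infty,G(u)]$. Its right derivative $F_\nu-\min(F_\mu,u)$ tends to $0$ at $-\infty$ and to $1-u$ at $+\infty$. Hence its greatest convex minorant $H_u$ is finite and has the same limiting slopes. The contact set $K_u=\{H_u=\sE_u\}$ is closed and non-empty, and $H_u$ is affine on each component of its complement.

\emph{Uniqueness.} Let $\pi$ be a left-curtain coupling. The function $t_s(k)=P_{\pi_s}(k)-(k-G(s))^+$ vanishes outside $(R(s),S(s))$ and lies between $0$ and $(S(s)-k)^+$. As $S$ is increasing, $\tilde H=\sE_u-\int_0^ut_s\,ds$ is finite. Its right derivative is the distribution function of $\eta=\int_u^1\pi_s\,ds$. So $\tilde H$ is a convex minorant of $\sE_u$, and by \eqref{eq:mon} and continuity it equals $\sE_u$ on the support of $\eta$. It is affine on each gap of this support, with slope $0$ or $1-u$ on an unbounded gap. It follows that $\tilde H=H_u$. Thus $\int_u^1\pi_s\,ds=H_u''$ for every $u$, which determines $\pi$.

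\emph{Necessity.} Jensen's inequality gives $C_\mu\le C_\nu$. We must show that $m(x)=\inf_{k\le x}\Delta(k)$ is constant. We may assume that $m$ is finite, and then it is continuous. For $u\in\Omega$ the identity $\tilde H=H_u$ and \eqref{eq:mon} show that $R(u)\in K_u$. Since $H_u$ is non-decreasing and is constant to the left of $K_u$, we get $\inf\sE_u=m(G(u))$.

Let $x<k$ and $F_\mu(x)>0$. Letting $u\uparrow F_\mu(x)$ in $m(x)\le m(G(u))\le\sE_u(k)$ gives $m(x)\le\Delta(k)+(k-x)\mu((x,k])$. Hence
\[
0\le m(x)-m(k)\le(k-x)\mu((x,k]).
\]
Subdividing $(x,k]$ shows that $m$ is constant on $\{F_\mu>0\}$. It is also constant on $\{F_\mu=0\}$, where $\Delta$ is non-decreasing. So it is constant on $\R$.

\emph{Sufficiency.} Assume \eqref{eq:cond}, and let $\Omega$ be the set of continuity points of $G$. We first show that $K_u$ meets both $(-\infty,G(u)]$ and $[G(u),\infty)$ when $u\in\Omega$. If $b=\min K_u>G(u)$, then $\sE_u$ is minimal at $b$. But $\sE_u(b)>\Delta(b)\ge\liminf_{k\to-\infty}\sE_u(k)$, a contradiction. If $a=\max K_u<G(u)$, then $\sE_u(k)-(1-u)k$ is minimal at $a$. Integrating its derivative over $(a,\infty)$ gives $C_\nu(a)\le\int_0^u(G(s)-a)^+ds<C_\mu(a)$, again a contradiction.

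Let $R(u)\le G(u)\le S(u)$ be the nearest points of $K_u$ on either side of $G(u)$, and let $\pi_u$ be the law on these points with mean $G(u)$. For $u<w$ the function $H_w+\sE_u-\sE_w$ is a convex minorant of $\sE_u$, so $K_w\subseteq K_u$. This gives \eqref{eq:mon} and the measurability of $R$ and $S$. It remains to identify the second marginal.

Fix $k$ and $w$, and let $a\le k\le b$ be the nearest points of $K_w$, one of which may be infinite. Let $\Lambda_w(g)$ be the value at $k$ of the linear interpolation of $(\cdot-g)^+$ between $a$ and $b$. We interpret it as $(b-g)^+$ if $a=-\infty$, and as $(a-g)^++k-a$ if $b=\infty$. Since $H_u\le\sE_u$ is convex with slopes in $[0,1-u]$,
\begin{equation}\label{eq:env}
H_u(k)\le H_w(k)+\int_u^w\Lambda_w(G(s))\,ds\qquad\text{for all }u\in(0,1).
\end{equation}
Here $0\le\Lambda_w(g)\le(k-g)^++\operatorname{dist}(k,K_w)$, and the distance is finite and non-decreasing in $w$. So the non-increasing function $u\mapsto H_u(k)$ is locally Lipschitz. If it is differentiable at $w\in\Omega$, then by \eqref{eq:env} its derivative is $-\Lambda_w(G(w))$.

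Moreover $\Lambda_w(G(w))=P_{\pi_w}(k)$. Indeed, either $G(w)\in(a,b)$, in which case $(a,b)=(R(w),S(w))$, or both sides equal $(k-G(w))^+$. Therefore $H_u-H_w=\int_u^wP_{\pi_s}\,ds$, and $\int_u^w\pi_s\,ds\le H_u''$ for $u<w$.

If $a\le b$ lie in $K_u$, comparison of one-sided derivatives at $a$ and $b$ gives $H_u''([a,b])\le\sE_u''([a,b])\le\nu([a,b])$. Since $H_u''$ is carried by $K_u$, we have $H_u''\le\nu$. Letting $u\downarrow0$ and $w\uparrow1$ gives $\int_0^1\pi_s\,ds\le\nu$. Both are probability measures, so they are equal.
\end{proof}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mac}]
Let $p,q\in\frac12M(x)$ and put $f=f_1+\dots+f_n$. Subtracting an affine function, we may assume that $f\ge0=f(x)$. Then $f\le1$ on $x+M(x)$, which contains $x+p\pm q$. Hence $Df(x+p,q)\le2$, and $Df(x+p,q/2)\le1$ by convexity. Letting $n\to\infty$, we conclude that
\[
y-x\in\tfrac12M(x)\quad\Longrightarrow\quad\tfrac14M(x)\subseteq M(y).
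\]
If $y-x\in\frac18M(x)$ it follows that $x-y\in\frac12M(y)$, and the same implication gives $\frac14M(y)\subseteq M(x)$. This is (a).

For (b), let $y$ be a common point. Then $M(x')\subseteq4M(y)\subseteq16M(x)$, so $x'-x\in\frac1{17}M(x)+\frac{16}{17}M(x)=M(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
Suppose a transversal $N$ has positive measure. Then there are $r>0$ and a compact set $K\subseteq N$ with $|K|>0$ such that, for $x\in K$, the set $M(x)$ contains a vector of length at least $r$. Let $M_n(x)\supseteq M(x)$ be defined using $f_1,\dots,f_n$ only, and fix $\epsilon>0$. The compact sets
\[
\{(x,x')\in K^2:\ |x-x'|\ge\epsilon,\ x'-x\in M_n(x)\}
\]
decrease in $n$ and have empty intersection. Fix $n$ for which this set is empty.

Since $f_1+\dots+f_n$ is Lipschitz, the sets $M_n(x)$ contain a common ball. There is therefore a finite maximal family of points $x_i\in K$ for which the sets $x_i+\frac1{17}M_n(x_i)$ are disjoint. If $K_1$ is the unit neighbourhood of $K$, then $\sum_i|M_n(x_i)|\le17^d|K_1|$. By maximality and Lemma~\ref{lem:mac}(b), the sets $x_i+M_n(x_i)$ cover $K$. By the choice of $n$, so do the sets $x_i+(M_n(x_i)\cap B_\epsilon)$, where $B_\epsilon$ is the ball of radius $\epsilon$ about $0$.

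Let $Z$ be a symmetric convex body containing a vector $v$ with $|v|\ge r$. Let $\sigma$ be the $(d-1)$-dimensional volume of its central section orthogonal to $v$. By the Brunn--Minkowski inequality no parallel section is larger, so $|Z\cap B_\epsilon|\le2\epsilon\sigma$. The two cones over the central section with apexes $\pm v$ show that $|Z|\ge2r\sigma/d$. Applying this to each $M_n(x_i)$ gives
\[
|K|\le\frac{d\epsilon}{r}\sum_i|M_n(x_i)|\le\frac{17^dd\,|K_1|}{r}\,\epsilon.
\]
Since $\epsilon$ is arbitrary, $|K|=0$, a contradiction.
\end{proof}

\end{document}
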